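\documentclass[11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[square,compress,comma,numbers,sort]{natbib}
\usepackage{amsfonts,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\proofof}[2]{\medskip\noindent Proof of #1 \ref{#2}:}
\allowdisplaybreaks[4]

\begin{document}

\title[Error probability and distance distribution]
{The least error probability in Gaussian noise of a code with a given distance distribution}
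\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We determine how small the maximal error probability of a code in white Gaussian noise can be, when lower bounds on its distance distribution $(A_r)$ are prescribed and the dimension is unrestricted. Let $N_\lambda(r)+1$ be the number of vertices, treated as a real parameter, for which the regular simplex with edge $r$ has error probability $\lambda$. We prove that every code with maximal error probability $\lambda$ satisfies
$$\sum_{r>0}\frac{A_r}{N_\lambda(r)}\le 1,$$
and that this condition is also sufficient, up to the rounding of $N_\lambda(r)$ to integers. For binary linear codes, geometrically uniform codes and lattices we obtain the stronger bound
$$P_e\ge 1-\E{\prod_{r>0}\Phi\big(Z+r/\sqrt2\big)^{A_r}}$$
on the maximum-likelihood error probability, with $Z$ standard normal. Thus the pairwise error events may be treated as if all their correlations were $1/2$. As consequences we find the best error exponent compatible with a given distance distribution, and a sharp condition for the asymptotic exactness of the union bound.\\
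\end{quote}

{\it Key words}: Gaussian channel; distance distribution; weight enumerator; union bound; error exponent; regular simplex; Gaussian comparison; log-concavity; lattices.\\

{\it MSC Subject Classification}: 94B70; 94B65; 60G15; 60E15; 11H31.

\section{Introduction}

Let $C=\{y_1,\ldots,y_M\}$, $M\ge2$, be a {\it code}, i.e., a set of distinct points of $\R^n$, and put $\rho_{ij}=|y_i-y_j|$. When $y_i$ is sent, the receiver observes $y_i+G$, with $G$ a standard Gaussian vector in $\R^n$. A possibly randomised {\it decoder} is a family of measurable functions $D_1,\ldots,D_M\ge0$ with sum $1$. Its error probabilities, and the {\it maximal error probability} of $C$, are
\[
\lambda_i=1-\E{D_i(y_i+G)},\qquad \lambda(C)=\min_{D}\max_{i}\lambda_i\in(0,1).
\]
Following \cite{Forney}, $C$ is called {\it geometrically uniform} if its isometry group is transitive. Binary linear codes with antipodal signalling are the main example. For such codes $\lambda(C)$ equals the error probability $P_e(C)$ of maximum-likelihood decoding.

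These probabilities can rarely be computed. What is usually known about a code is its {\it distance distribution}
\[
A_r=A_r(C)=\frac1M\#\{(i,j):\rho_{ij}=r\},\qquad r>0,
\]
that is, the weight enumerator of a linear code or the theta series of a lattice. Throughout, $Z$ is an $N(0,1)$ random variable with density $\varphi$, distribution function $\Phi$ and tail $\Psi=1-\Phi$. For geometrically uniform $C$ the union bound reads
\begin{equation}\label{eq:union}
P_e(C)\le U_1(C),\qquad\text{where}\quad U_\sigma(C)=\sum_{r>0}A_r\Psi\Big(\frac r{2\sigma}\Big).
\end{equation}
Many refinements of \eqref{eq:union} are available, see e.g., \cite{Poltyrev,SasonShamai}.\\

The converse question, namely how large an error probability is forced by the distance distribution, has been studied along several lines. Lower bounds for a fixed code were derived from de Caen's inequality \cite{deCaen} and related inequalities in \cite{Seguin,CohenMerhav,BAL}; they are surveyed in \cite{SasonShamai}. On the exponential scale, bounds of this type are an essential step in the upper estimates of the reliability function in \cite{ABL,BargMcGregor,Burnashev,BenHaimLitsyn}. In particular, Barg and McGregor \cite{BargMcGregor} ask in which range the union bound is also a lower bound, and what should replace it outside that range. For lattices, it is shown in \cite{CDLP} that $1-P_e\le(1+\sum_rA_re^{-r^2/2})^{-1}$. For binary linear codes, the weight distribution can also be controlled through the performance on the erasure channel, see \cite{HSS,KYH}.

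The difficulty is that the joint probability of two pairwise error events depends on a triple of codewords, and $(A_r)$ does not record triples. The bounds based on intersections of error events therefore use the largest correlation which the minimum distance permits, or treat close pairs by a separate case analysis.

In this paper we find the best possible bound. Given distances $0<r_1<\dots<r_L$ and positive rational numbers $a_1,\ldots,a_L$, define
\begin{equation}\label{eq:problem}
\PP(\mathbf a,\mathbf r)=\inf\big\{\lambda(C):\ A_{r_l}(C)\ge a_l,\ 1\le l\le L\big\},
\end{equation}
where $C$ ranges over codes of all sizes and dimensions. To the best of our knowledge, \eqref{eq:problem} has not been determined before, even for $L=1$ and on the exponential scale. We stress that the dimension is free in \eqref{eq:problem}. Our lower bounds hold in every dimension, but the codes that attain them have a large dimension, so the reliability function at a fixed bandwidth is not determined here.\\

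Two explicit cases indicate what to expect. The regular simplex with $N+1$ vertices and edge $r$ has error probability
\begin{equation}\label{eq:eps}
\ve(N,r)=1-\E{\Phi\big(Z+r/\sqrt2\big)^N}.
\end{equation}
Any two of its pairwise error events are determined by Gaussian variables with correlation $1/2$. If $r$ is the {\it minimum} distance of a geometrically uniform code, then the correlations associated with the neighbours at distance $r$ are at most $1/2$, and Slepian's inequality \cite{Slepian} gives
\begin{equation}\label{eq:slep}
\lambda(C)\ge\ve(A_r,r).
\end{equation}
Consider next the vertices of a cube. Two neighbours at Hamming distance $w$ can have correlation $1-1/w$, so this argument breaks down beyond the first shells. We shall prove that \eqref{eq:slep} nevertheless holds for every code and every $r$. The geometric reason is that the angles of a triangle of codewords add up to $\pi$. A small angle at one codeword forces larger angles at the other two, and a decoder has to serve all three.

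We use \eqref{eq:eps} as a definition for all real $N>0$ and $r\in\R$. For $\lambda\in(0,1)$ let $N_\lambda(r)$ be the solution of
\[
\ve(N_\lambda(r),r)=\lambda .
\]

\bigskip
{\bf The main contributions of the paper:}
\begin{enumerate}[(i)]
\item We prove the Kraft-type inequality $\sum_rA_r/N_{\lambda}(r)\le1$ for every code with $\lambda(C)\le\lambda$;
\item We show that this inequality solves \eqref{eq:problem}, exactly when no rounding is needed and within the factor $1+1/a_1$ in general. This yields the optimal error exponent for any prescribed finite family of shells;
\item For distance-invariant codes and for lattices we derive a stronger bound, which is a single one-dimensional integral;
\item We show that the union bound is asymptotically exact whenever $U_\sigma\to0$ for some $\sigma>\sqrt2$, and that $\sqrt2$ cannot be lowered.
\end{enumerate}

{\bf Organisation}:\\
Section \ref{sec:main} states the results. The comparison principle on which they rest is given in Section \ref{sec:comp}, and lattices are treated in Section \ref{sec:lat}. Section \ref{sec:proofs} contains some auxiliary estimates and all the proofs.

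\section{Main Results}\label{sec:main}

We start with the properties of the functions $\ve$ and $N_\lambda$ which are needed below.

\begin{lemma}\label{lem:N}
\begin{enumerate}[(i)]
\item For each $r\in\R$, the map $N\mapsto\ve(N,r)$ is a concave increasing bijection of $(0,\infty)$ onto $(0,1)$. Hence $N_\lambda(r)$ is well defined, and $\ve(N,r)/N$ is nonincreasing in $N$;
\item For each $\lambda\in(0,1)$, the map $r\mapsto1/N_\lambda(r)$ is decreasing and convex on $\R$.
\end{enumerate}
\end{lemma}

Our first theorem needs no assumption on the code.

\begin{theorem}\label{thm:kraft}
If $C$ is a code in any dimension and $\lambda(C)\le\lambda<1$, then
\begin{equation}\label{eq:kraft}
\sum_{r>0}\frac{A_r(C)}{N_\lambda(r)}\le1 .
\end{equation}
In particular, if a codeword has on average at least $N>0$ other codewords within distance $r$, then
\begin{equation}\label{eq:ball}
\lambda(C)\ge\ve(N,r).
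\end{equation}
\end{theorem}

For $\mathbf a,\mathbf r$ as in \eqref{eq:problem}, let $\lambda_*\in(0,1)$ be the unique solution of
\begin{equation}\label{eq:lstar}
\sum_{l=1}^L\frac{a_l}{N_{\lambda_*}(r_l)}=1 .
\end{equation}
The next result shows that, apart from rounding, \eqref{eq:kraft} is the only constraint.

\begin{theorem}\label{thm:ext}
With $N_l=N_{\lambda_*}(r_l)$ we have
\begin{equation}\label{eq:ext}
\lambda_*\le\PP(\mathbf a,\mathbf r)\le\max_{1\le l\le L}\ve(\lceil N_l\rceil,r_l)\le\Big(1+\frac1{N_1}\Big)\lambda_*\le\Big(1+\frac1{a_1}\Big)\lambda_* .
\end{equation}
Hence $\PP(\mathbf a,\mathbf r)=\lambda_*$ if $N_1,\ldots,N_L$ are integers. Moreover, if $a_1,\ldots,a_L$ are integers, then some geometrically uniform code $C$ satisfies $A_{r_l}(C)\ge a_l$ for all $l$ and $P_e(C)\le L\lambda_*$.
\end{theorem}

For $\omega>0$ and $\beta\ge0$ set
\begin{equation}\label{eq:exp}
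e(\omega,\beta)=
\begin{cases}
\omega/8-\beta,&\text{if }\beta\le\omega/16,\\
\big(\sqrt\omega/2-\sqrt\beta\big)^2,&\text{if }\omega/16\le\beta\le\omega/4,\\
0,&\text{if }\beta\ge\omega/4 .
\end{cases}
\end{equation}
This is the classical error exponent of orthogonal signalling, see \cite[Sec.~8.2]{Gallager}.

\begin{corollary}\label{cor:exp}
Let $0<\omega_1<\dots<\omega_L$ and $\beta_1,\ldots,\beta_L\ge0$. If $r_l=\sqrt{k\omega_l}$ and $a_l=\lceil e^{k\beta_l}\rceil$, then
\[
\lim_{k\to\infty}\frac{-\ln\PP(\mathbf a,\mathbf r)}k=\min_{1\le l\le L}e(\omega_l,\beta_l).
\]
The limit is the same if the infimum in \eqref{eq:problem} is restricted to geometrically uniform codes.
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item Corollary \ref{cor:exp} answers, for Gaussian noise and unrestricted dimension, the question recalled in the Introduction. A shell with $e^{k\beta}$ neighbours at distance $\sqrt{k\omega}$ forces an error exponent of at most $\omega/8-\beta$, whatever the rest of the code is, if and only if $\beta\le\omega/16$. For larger $\beta$ the optimal replacement is \eqref{eq:exp}.
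\item For general codes the maximal error probability in \eqref{eq:problem} cannot be replaced by the average one. A few very large simplices, containing a negligible fraction of the codewords, can carry all the required pairs, so the infimum would be $0$.
\item The geometrically uniform code in Theorem \ref{thm:ext} is a product of regular simplices. If the numbers $a_l+1$ are powers of two and the $r_l^2$ are commensurable, it can be realised as a binary linear code, namely a direct sum of repeated simplex codes.
\end{enumerate}
\end{remark}

A code is {\it distance-invariant} if, for every $r$, each codeword has exactly $A_r$ neighbours at distance $r$. Geometrically uniform codes have this property. For such codes all shells can be combined in one integral.

\begin{theorem}\label{thm:inv}
If $C$ is distance-invariant, then every decoder satisfies
\begin{equation}\label{eq:inv}
\prod_{i=1}^M(1-\lambda_i)^{1/M}\le\E{\prod_{r>0}\Phi\big(Z+r/\sqrt2\big)^{A_r}} .
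\end{equation}
In particular, if $C$ is geometrically uniform, then
\begin{equation}\label{eq:gu}
P_e(C)\ge1-\E{\prod_{r>0}\Phi\big(Z+r/\sqrt2\big)^{A_r}} .
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Consider a binary linear code of length $n$ with $B_w$ words of weight $w$, used with antipodal signals of energy $E_s$ per symbol in noise of variance $N_0/2$. Then \eqref{eq:gu} becomes
\[
P_e\ge1-\int_{\R}\varphi(z)\prod_{w=1}^n\Phi\Big(z+2\sqrt{wE_s/N_0}\Big)^{B_w}dz .
\]
\item Equality holds in \eqref{eq:gu} for regular simplices. For any code, the bound tends to the exact value $1-1/M$ when the signal-to-noise ratio tends to $0$.
\item By Lemma \ref{lem:holder} below, \eqref{eq:gu} implies \eqref{eq:kraft} for geometrically uniform codes.
\end{enumerate}
\end{remark}

We return now to the union bound \eqref{eq:union}.

\begin{corollary}\label{cor:union}
Let $C_k$, $k\ge1$, be codes of arbitrary sizes and dimensions. If $U_\sigma(C_k)\to0$ for some $\sigma>\sqrt2$, then
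\[
\liminf_{k\to\infty}\frac{\lambda(C_k)}{U_1(C_k)}\ge1 .
\]
If further the codes are geometrically uniform, then $P_e(C_k)\sim U_1(C_k)$ as $k\to\infty$. For each $\sigma\in(0,\sqrt2)$ there are regular simplices $C_k$ with $U_\sigma(C_k)\to0$ and $P_e(C_k)/U_1(C_k)\to0$.
\end{corollary}

\subsection{A comparison principle for decoders}\label{sec:comp}

For $m\ge1$ and $t_1,\ldots,t_m\in\R$ define
\[
H(t_1,\ldots,t_m)=\E{\prod_{j=1}^m\Phi\big(Z+\sqrt2t_j\big)} .
\]
This is the distribution function of $m$ standard normal variables with common correlation $1/2$. Given a code $C$, let
\[
\TT=\big\{t=(t_{ij})_{i\ne j}:\ t_{ij}\in\R,\ t_{ij}+t_{ji}=\rho_{ij}\big\}.
\]
An element of $\TT$ divides the distance between any two codewords into two parts, which may be negative. All the lower bounds above follow from the next result.

\begin{theorem}\label{thm:comp}
For every code $C$ and every decoder with $\max_i\lambda_i<1$ there exists $t\in\TT$ such that
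\begin{equation}\label{eq:comp}
1-\lambda_i\le H\big((t_{ij})_{j\ne i}\big),\qquad 1\le i\le M .
\end{equation}
\end{theorem}

\begin{remark}
The proof interpolates linearly in the distances, and not in their squares, between the regular simplex and $C$. This is possible by Schoenberg's theorem \cite{Schoenberg}. The derivative is computed by Plackett's identity \cite{Plackett}, and its sign comes from Pr\'ekopa's theorem \cite{Prekopa} applied on the facets.

Two recent works use related ideas. Mulgund \cite{MulgundA} proved the weak simplex conjecture, which compares equal-energy codes with a simplex of the same size and energy, and the argument in \cite{MulgundB} also uses log-concavity in the offsets. Wang \cite{Wang} proved that the value of a spherical assignment problem with fixed masses is concave in the Gram matrix. The removal of circulations in that proof plays a role similar to that of \eqref{eq:balance} and \eqref{eq:curl} below.
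\end{remark}

\subsection{Lattices}\label{sec:lat}

Let $\Lambda\subset\R^n$ be a lattice of full rank and let $A_r$ be the number of its vectors of length $r$. Its error probability $P_e(\Lambda)$ is the probability that $G$ falls outside the Voronoi cell of the origin.

\begin{theorem}\label{thm:lat}
For every such lattice
\begin{equation}\label{eq:lat}
P_e(\Lambda)\ge1-\E{\prod_{v\in\Lambda\setminus\{0\}}\Phi\big(Z+|v|/\sqrt2\big)},
\end{equation}
and \eqref{eq:kraft} holds with $\lambda=P_e(\Lambda)$. Further, if lattices $\Lambda_k$ satisfy $U_\sigma(\Lambda_k)\to0$ for some $\sigma>\sqrt2$, then $P_e(\Lambda_k)\sim U_1(\Lambda_k)$ as $k\to\infty$.
\end{theorem}

\section{Further results and Proofs}\label{sec:proofs}

We use Pr\'ekopa's theorem \cite{Prekopa} in the following form: if $f(x,y)\ge0$ is log-concave on $\R^p\times\R^q$, then $x\mapsto\int f(x,y)\,dy$ is log-concave. In particular, the distribution function of any Gaussian vector is log-concave, and so is $H$. Two auxiliary lemmas precede the proofs of the results of Section \ref{sec:main}.

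\begin{lemma}\label{lem:simplex}
\begin{enumerate}[(i)]
\item For $\omega>0$ and $\beta\ge0$,
\[
\lim_{k\to\infty}\frac{-\ln\ve\big(\lceil e^{k\beta}\rceil,\sqrt{k\omega}\big)}k=e(\omega,\beta).
\]
\item Let $r,K>0$ and $x_K(r)=\Psi(r/\sqrt8-K)$. If $N>0$ and $Nx_K(r)\le1$, then
\begin{equation}\label{eq:epslow}
\ve(N,r)\ge\big(1-2\Psi(K)\big)\big(1-Nx_K(r)\big)N\Psi(r/2).
\end{equation}
\end{enumerate}
\end{lemma}

\proofof{Lemma}{lem:simplex}
With $\xi=\Psi(r/\sqrt2-Z)$, the symmetry of $Z$ gives $\ve(N,r)=\E{1-(1-\xi)^N}$.

(i) For $N\ge1$ we have $\frac12\min(1,N\xi)\le1-(1-\xi)^N\le\min(1,N\xi)$. Put $b=\sqrt{\omega/2}$. By Laplace's method the limit equals
\[
\min_{z\in\R}\Big\{\frac{z^2}2+\Big(\frac{(b-z)_+^2}2-\beta\Big)_+\Big\}.
\]
The minimum is attained at $z=b/2$, at $z=b-\sqrt{2\beta}$ and at $z=0$ in the three cases of \eqref{eq:exp}, respectively, and has the stated value.

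(ii) On the event $\{Z\le r/\sqrt8+K\}$ we have $\xi\le x_K(r)$. Since $1-(1-\xi)^N\ge1-e^{-N\xi}\ge N\xi(1-N\xi)$, it follows that
\[
\ve(N,r)\ge N\big(1-Nx_K(r)\big)\,\pk{Z+Z'>r/\sqrt2,\ Z\le r/\sqrt8+K},
\]
with $Z'$ an independent copy of $Z$. In terms of the independent standard normal variables $S=(Z+Z')/\sqrt2$ and $S'=(Z-Z')/\sqrt2$, the last event is
\[
\{S>r/2,\ (S-r/2)+S'\le\sqrt2K\}.
\]
Given $S>r/2$, the overshoot $S-r/2$ has density proportional to $\varphi(u)e^{-ur/2}$ on $(0,\infty)$, so it is stochastically smaller than a half-normal variable. Therefore the conditional probability that $(S-r/2)+S'>\sqrt2K$ is at most $\pk{|S|+S'>\sqrt2K}\le2\Psi(K)$. This proves \eqref{eq:epslow}.
\QED

\begin{lemma}\label{lem:holder}
If $\lambda\in(0,1)$ and $H(t_1,\ldots,t_m)\ge1-\lambda$, then $\sum_{j=1}^m1/N_\lambda(2t_j)\le1$.
\end{lemma}

\proofof{Lemma}{lem:holder}
Write $n_j=N_\lambda(2t_j)$ and suppose that $S=\sum_j1/n_j>1$. Then
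\[
\E{\Phi(Z+\sqrt2t_j)^{Sn_j}}<\E{\Phi(Z+\sqrt2t_j)^{n_j}}=1-\lambda .
\]
The reciprocals of the exponents $Sn_j$ add up to $1$, so H\"older's inequality yields
\[
H(t_1,\ldots,t_m)\le\prod_{j=1}^m\Big(\E{\Phi(Z+\sqrt2t_j)^{Sn_j}}\Big)^{1/(Sn_j)}<1-\lambda,
\]
a contradiction.
\QED

\proofof{Lemma}{lem:N}
For each $x\in(0,1)$ the map $N\mapsto1-x^N$ is concave and increases strictly from $0$ to $1$, which gives (i). Since $\ve(N,r)$ is strictly decreasing in $r$, the function $N_\lambda$ is increasing.

For the convexity, we first show that $\sqrt\psi$ is convex, where $\psi=-\ln\Phi$. Put
\[
m(x)=\frac{\varphi(x)}{\Phi(x)},\qquad \mu(x)=x+m(x)=\E{x-Z\mid Z\le x}>0 .
\]
Then $\psi'=-m$, $m'=-m\mu$ and $\mu'=1-m\mu$. The required inequality $2\psi\psi''\ge(\psi')^2$ is thus equivalent to $f\ge0$, where $f=2\psi-m/\mu$. We have $f(x)\to0$ as $x\to\infty$, and
\[
f'=\frac m{\mu^2}\big(1-m\mu-\mu^2\big).
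\]
The function $I(x)=\frac12\E{(x-Z)_+^2}=\frac12(1+x\mu)\Phi$ is log-concave by Pr\'ekopa's theorem, and $I'=\mu\Phi$, $I''=\Phi$. Hence
\[
2\mu^2\ge1+x\mu=1+\mu^2-m\mu,
\]
which is an inequality of Sampford \cite{Sampford}. Consequently $f'\le0$, and so $f\ge0$.

The function $(w,u)\mapsto w^2/u$ is convex on $[0,\infty)\times(0,\infty)$ and nondecreasing in $w$. Therefore $(x,u)\mapsto\psi(x)/u$ is convex on $\R\times(0,\infty)$. By Pr\'ekopa's theorem,
\[
(r,u)\mapsto\E{e^{-\psi(Z+r/\sqrt2)/u}}=1-\ve(1/u,r)
\]
is log-concave. The set on which it is at least $1-\lambda$ is therefore convex. This set is the epigraph $\{u\ge1/N_\lambda(r)\}$, and (ii) follows.
\QED

We prove next the comparison principle, since the remaining proofs depend on it.

\proofof{Theorem}{thm:comp}
By Schoenberg's theorem \cite{Schoenberg}, the square root of the Euclidean distance embeds isometrically in Hilbert space. Hence there is a centered Gaussian vector $(W_1,\ldots,W_M)$ with $\E{(W_i-W_j)^2}=\rho_{ij}$; it is L\'evy's Brownian motion restricted to $C$. Let $Z_1,\ldots,Z_M$ be standard normal variables, and take $Z_1,\ldots,Z_M,W,G$ independent. For $s\ge0$ set
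\[
X_i=\frac{Z_i}{\sqrt2}+\sqrt{2s}\,W_i+s\langle G,y_i\rangle .
\]
This Gaussian vector is nondegenerate, and for $i\ne j$
\[
\E{(X_i-X_j)^2}=d_{ij}^2,\qquad d_{ij}=1+s\rho_{ij}.
\]
For $t\in\TT$ define
\[
p_i(s,t)=\pk{X_j-X_i\le d_{ij}t_{ij}\ \text{ for all }j\ne i}.
\]
These functions are positive and smooth. At the two ends of the interpolation we have
\begin{equation}\label{eq:ends}
p_i(0,t)=H\big((t_{ij})_{j\ne i}\big),\qquad
\lim_{s\to\infty}p_i(s,t)=\pk{\langle G,y_j-y_i\rangle\le\rho_{ij}t_{ij}\ \text{ for all }j\ne i}.
\end{equation}
The limit holds because $(X_j-X_i)/d_{ij}$ converges almost surely to the standard normal variable $\langle G,y_j-y_i\rangle/\rho_{ij}$.

Fix weights $w_1,\ldots,w_M>0$ and put
\[
f(s,t)=\sum_{i=1}^Mw_i\ln p_i(s,t),\qquad F(s)=\max_{t\in\TT}f(s,t).
\]
Since $f(s,t)\le w_i\ln\Phi(t_{ij})$ for all $i\ne j$ and $t_{ij}+t_{ji}=\rho_{ij}$, we have $f(s,t)\to-\infty$ as $|t|\to\infty$, uniformly in $s$. Thus the maximum is attained, and the maximisers stay in a compact set when $s$ is bounded. In particular $F$ is locally Lipschitz.

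\medskip
{\it Step 1: $F$ is nonincreasing.}
Let $s>0$ be a point at which $F$ is differentiable, and let $t$ be a maximiser at $s$. The function $F-f(\cdot,t)$ has a minimum at $s$, so $F'(s)=\partial_sf(s,t)$. It suffices to show that this derivative is nonpositive. Below, a dot denotes the derivative in $s$ with $t$ fixed. Set
\[
c_{ij}=d_{ij}t_{ij},\qquad h_{ij}=d_{ij}\rho_{ij}=c_{ij}+c_{ji},\qquad h_{jj}=0 .
\]
Then $p_i$ is the distribution function of $(X_j-X_i)_{j\ne i}$ at the point $(c_{ij})_{j\ne i}$. Denote the covariance matrix of this vector by $K^i$, and write $\partial_j$ for the derivative in $c_{ij}$. Since the derivative of $d_{ij}^2$ is $2h_{ij}$,
\[
\dot K^i_{jl}=h_{ij}+h_{il}-h_{jl},\qquad \dot c_{ij}=\frac{h_{ij}c_{ij}}{d_{ij}^2}.
\]
Plackett's identity \cite{Plackett}, i.e., the heat equation for the Gaussian density, gives
\begin{equation}\label{eq:plackett}
\dot p_i=\sum_{j\ne i}\dot c_{ij}\,\partial_jp_i+\frac12\sum_{j,l\ne i}\dot K^i_{jl}\,\partial_j\partial_lp_i .
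\end{equation}

For $i\ne j$ and $l\notin\{i,j\}$ consider the regression coefficients and the residuals
\[
\beta^{ij}_l=\frac{K^i_{jl}}{d_{ij}^2},\qquad R^{ij}_l=X_l-X_i-\beta^{ij}_l(X_j-X_i).
\]
We have $\beta^{ji}_l=1-\beta^{ij}_l$, and hence $R^{ij}_l=R^{ji}_l$. Thus the distribution function $\Gamma_{ij}$ of the vector $R^{ij}$ satisfies $\Gamma_{ij}=\Gamma_{ji}$. It is positive, smooth and log-concave. (If $M=2$, then $\Gamma_{ij}=1$ and the sums over $l$ below are empty.) Put
\[
\tau^{ij}_l=c_{il}-\beta^{ij}_lc_{ij},\qquad g^{ij}=\nabla\ln\Gamma_{ij}(\tau^{ij}).
\]
The vector $R^{ij}$ is independent of $X_j-X_i$, so
\[
b_{ij}:=\partial_jp_i=\frac1{d_{ij}}\varphi\Big(\frac{c_{ij}}{d_{ij}}\Big)\Gamma_{ij}(\tau^{ij})>0 .
\]
Since $t$ is a maximiser, the derivative of $f$ vanishes in the direction that increases $t_{ij}$ and decreases $t_{ji}$ by the same amount. This means that
\begin{equation}\label{eq:balance}
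J_{ij}=J_{ji},\qquad\text{where}\quad J_{ij}=\frac{w_ib_{ij}}{p_i}.
\end{equation}

Differentiating $b_{ij}$ we obtain
\begin{equation}\label{eq:second}
\partial_l\partial_jp_i=b_{ij}g^{ij}_l\quad(l\ne i,j),\qquad
\partial_j^2p_i=-b_{ij}\Big(\frac{c_{ij}}{d_{ij}^2}+\sum_{l\ne i,j}\beta^{ij}_lg^{ij}_l\Big).
\end{equation}
When \eqref{eq:second} is inserted in \eqref{eq:plackett}, the terms containing $c_{ij}/d_{ij}^2$ cancel, and
\begin{equation}\label{eq:delta}
\dot p_i=\sum_{j\ne i}b_{ij}\sum_{l\ne i,j}g^{ij}_l\delta^{ij}_l,\qquad
\delta^{ij}_l=\frac{h_{ij}+h_{il}-h_{jl}}2-\beta^{ij}_lh_{ij}.
\end{equation}
Write $c_{ij}=h_{ij}/2+\phi_{ij}$, so that $\phi_{ji}=-\phi_{ij}$. Then
\[
\tau^{ij}_l-\tau^{ji}_l=c_{il}-c_{jl}-\beta^{ij}_lc_{ij}+(1-\beta^{ij}_l)c_{ji}
=\delta^{ij}_l-(\phi_{ij}+\phi_{jl}+\phi_{li}).
\]
For fixed $i$, the last bracket is antisymmetric in $(j,l)$, whereas $b_{ij}g^{ij}_l=\partial_j\partial_lp_i$ is symmetric. Hence
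\begin{equation}\label{eq:curl}
\sum_{j\ne i}\sum_{l\ne i,j}b_{ij}g^{ij}_l(\phi_{ij}+\phi_{jl}+\phi_{li})=0 .
\end{equation}
By \eqref{eq:delta}, \eqref{eq:curl} and the concavity of $\ln\Gamma_{ij}$,
\[
\dot p_i=\sum_{j\ne i}b_{ij}\big\langle g^{ij},\tau^{ij}-\tau^{ji}\big\rangle
\le\sum_{j\ne i}b_{ij}\big(\ln\Gamma_{ij}(\tau^{ij})-\ln\Gamma_{ij}(\tau^{ji})\big).
\]
Multiplying by $w_i/p_i$ and summing over $i$ yields
\[
F'(s)\le\sum_{i\ne j}J_{ij}\big(\ln\Gamma_{ij}(\tau^{ij})-\ln\Gamma_{ij}(\tau^{ji})\big)=0 .
\]
The sum vanishes because, by \eqref{eq:balance} and $\Gamma_{ij}=\Gamma_{ji}$, the terms $(i,j)$ and $(j,i)$ cancel.

\medskip
{\it Step 2: comparison with decoders.}
The set of decoders is convex and weak-$*$ compact in $L^\infty(\R^n)^M$. Hence the set of their success vectors $q=(1-\lambda_i)_{i\le M}$ is convex and compact. Let $q^*$ maximise $\sum_iw_i\ln q_i$ on this set. All $q_i^*$ are positive, since guessing at random gives a finite value. By the first-order condition, $q^*$ also maximises $\sum_i\pi_iq_i$, where $\pi_i=w_i/q^*_i$.

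Consequently, for almost every observation $z$, a decoder with success vector $q^*$ selects the index that maximises $\pi_ie^{-|z-y_i|^2/2}$. Ties have measure zero, as the codewords are distinct. It follows that
\[
q^*_i=\pk{\langle G,y_j-y_i\rangle\le\rho_{ij}t^*_{ij}\ \text{ for all }j\ne i},\qquad
t^*_{ij}=\frac{\rho_{ij}}2+\frac{\ln(\pi_i/\pi_j)}{\rho_{ij}} .
\]
Note that $t^*\in\TT$. By Step 1, $F(0)\ge F(s)\ge f(s,t^*)$ for all $s$. Letting $s\to\infty$ and using \eqref{eq:ends}, we conclude that the given decoder satisfies
\begin{equation}\label{eq:weighted}
\sum_{i=1}^Mw_i\ln(1-\lambda_i)\le\sum_{i=1}^Mw_i\ln q_i^*\le\max_{t\in\TT}\sum_{i=1}^Mw_i\ln H\big((t_{ij})_{j\ne i}\big).
\end{equation}

\medskip
{\it Step 3: removal of the weights.}
Let
\[
\mathcal U=\Big\{u\in\R^M:\ \text{there is }t\in\TT\text{ with }u_i\le\ln H\big((t_{ij})_{j\ne i}\big)\text{ for all }i\Big\}.
\]
This set is convex, because $H$ is log-concave. It is closed, because $H\le\Phi(t_{ij})$ confines $t$ to a compact set when $u$ is bounded. Suppose that $u^0=(\ln(1-\lambda_i))_{i\le M}$ does not belong to $\mathcal U$. Then there is $w\in\R^M$ with
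\[
\langle w,u^0\rangle>\sup_{u\in\mathcal U}\langle w,u\rangle .
\]
Since $\mathcal U$ is stable under decreasing coordinates, $w_i\ge0$ for all $i$. Since $\mathcal U\subset(-\infty,0]^M$, the strict inequality persists when a small positive number is added to each $w_i$. This contradicts \eqref{eq:weighted}. Hence $u^0\in\mathcal U$, which is \eqref{eq:comp}.
\QED

\proofof{Theorem}{thm:kraft}
Apply Theorem \ref{thm:comp} to a decoder with $\max_i\lambda_i\le\lambda$. By Lemma \ref{lem:holder},
\[
\sum_{j\ne i}\frac1{N_\lambda(2t_{ij})}\le1,\qquad1\le i\le M .
\]
Since $t_{ij}+t_{ji}=\rho_{ij}$, the convexity in Lemma \ref{lem:N}(ii) gives
\[
\frac1{N_\lambda(2t_{ij})}+\frac1{N_\lambda(2t_{ji})}\ge\frac2{N_\lambda(\rho_{ij})}.
\]
Summing over $i$ we obtain $\sum_{i\ne j}1/N_\lambda(\rho_{ij})\le M$, which is \eqref{eq:kraft}.

For the second claim take $\lambda=\lambda(C)$. As $N_\lambda$ is increasing, \eqref{eq:kraft} implies $N\le\sum_{r'\le r}A_{r'}\le N_\lambda(r)$. Hence $\ve(N,r)\le\lambda$.
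\QED

\proofof{Theorem}{thm:ext}
By Lemma \ref{lem:N}(i), the sum $\sum_la_l/N_\lambda(r_l)$ decreases continuously and strictly from $\infty$ to $0$ as $\lambda$ runs through $(0,1)$. Hence $\lambda_*$ is well defined, and \eqref{eq:kraft} gives $\lambda(C)\ge\lambda_*$ for every code admitted in \eqref{eq:problem}.

For the upper bound let $n_l=\lceil N_l\rceil$. By \eqref{eq:lstar}, $\sum_la_l/n_l\le1$, so there are rational numbers $\alpha_l\ge a_l/n_l$ with sum $1$. Choose $M$ such that each $\alpha_lM/(n_l+1)$ is an integer. For each $l$ take $\alpha_lM/(n_l+1)$ regular simplices with $n_l+1$ vertices and edge $r_l$. Place all these simplices at mutual distances at least $R$, and let $C$ be the set of their vertices. Then $C$ has $M$ points and $A_{r_l}(C)\ge\alpha_ln_l\ge a_l$. Nearest-neighbour decoding shows that
\[
\lambda(C)\le\max_{1\le l\le L}\ve(n_l,r_l)+M\Psi(R/2).
\]
Letting $R\to\infty$ proves the second inequality in \eqref{eq:ext}. By Lemma \ref{lem:N}(i),
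\[
\ve(n_l,r_l)\le\frac{n_l}{N_l}\,\ve(N_l,r_l)\le\Big(1+\frac1{N_l}\Big)\lambda_* .
\]
Further, $N_l\ge N_1$ by Lemma \ref{lem:N}(ii), and $N_l\ge a_l$ by \eqref{eq:lstar}. This completes the proof of \eqref{eq:ext}.

Finally, let the $a_l$ be integers, and let $C$ be the Cartesian product of $L$ regular simplices, the $l$th one with $a_l+1$ vertices and edge $r_l$. This code is geometrically uniform and $A_{r_l}(C)\ge a_l$. Its factors are decoded separately, so
\[
P_e(C)\le\sum_{l=1}^L\ve(a_l,r_l)\le L\lambda_*,
\]
where we used $a_l\le N_l$.
\QED

\proofof{Corollary}{cor:exp}
By \eqref{eq:ball} and the product construction above,
\[
\max_{1\le l\le L}\ve(a_l,r_l)\le\PP(\mathbf a,\mathbf r)\le\sum_{l=1}^L\ve(a_l,r_l),
\]
and the same bounds hold for the infimum over geometrically uniform codes. The claim follows from Lemma \ref{lem:simplex}(i).
\QED

\proofof{Theorem}{thm:inv}
We may assume that $\max_i\lambda_i<1$. Let $t$ be given by Theorem \ref{thm:comp}, and put $\theta_{ij}=t_{ij}-\rho_{ij}/2=-\theta_{ji}$. By distance invariance, the $M$ vectors $(\rho_{ij}/2)_{j\ne i}$ are permutations of one another. Since $H$ is symmetric, it takes the same value $H_0$ at all of them, and $H_0$ is the right-hand side of \eqref{eq:inv}. For the same reason, the partial derivative of $\ln H$ in the coordinate $j$ at $(\rho_{ij}/2)_{j\ne i}$ is a function $\kappa(\rho_{ij})$ of $\rho_{ij}$ alone. The concavity of $\ln H$ yields
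\[
\ln(1-\lambda_i)\le\ln H_0+\sum_{j\ne i}\kappa(\rho_{ij})\theta_{ij}.
\]
The linear terms cancel when we sum over $i$, and \eqref{eq:inv} follows. For a geometrically uniform code, maximum-likelihood decoding has $\lambda_i=P_e(C)$ for all $i$, which gives \eqref{eq:gu}.
\QED

\proofof{Corollary}{cor:union}
Fix $K>0$ and a code $C$. Put $\lambda=\lambda(C)$ and $\eta=(\sum_rA_rx_K(r))^{1/2}$, and suppose that $\eta<1$. Applying \eqref{eq:epslow} with $N(r)=\min\{N_\lambda(r),\eta/x_K(r)\}$, we get
\[
\lambda\ge\ve(N(r),r)\ge\big(1-2\Psi(K)\big)(1-\eta)N(r)\Psi(r/2).
\]
Multiply by $A_r/N(r)$ and sum over $r$. By \eqref{eq:kraft},
\[
\sum_{r>0}\frac{A_r}{N(r)}\le\sum_{r>0}\frac{A_r}{N_\lambda(r)}+\frac1\eta\sum_{r>0}A_rx_K(r)\le1+\eta,
\]
and therefore
\begin{equation}\label{eq:unionlow}
\lambda(C)\ge\big(1-2\Psi(K)\big)\frac{1-\eta}{1+\eta}\,U_1(C).
\end{equation}
If $\sigma>\sqrt2$, then $x_K(r)/\Psi(r/(2\sigma))$ is bounded for $r>0$. Hence $U_\sigma(C_k)\to0$ implies $\eta\to0$ for each fixed $K$. Letting $k\to\infty$ and then $K\to\infty$ in \eqref{eq:unionlow} proves the first claim. The second follows from \eqref{eq:union}.

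For the last claim we may assume that $1\le\sigma<\sqrt2$, since $U_\sigma$ increases with $\sigma$. Choose $\beta\in(1/16,1/(8\sigma^2))$, and let $C_k$ be the regular simplex with $\lceil e^{k\beta}\rceil+1$ vertices and edge $\sqrt k$. Then $U_\sigma(C_k)\to0$, while by Lemma \ref{lem:simplex}(i)
\[
\lim_{k\to\infty}\frac1k\ln\frac{U_1(C_k)}{P_e(C_k)}=\Big(\frac12-\sqrt\beta\Big)^2-\Big(\frac18-\beta\Big)=2\Big(\sqrt\beta-\frac14\Big)^2>0 .
\]
\QED

\proofof{Theorem}{thm:lat}
Put $q=1-P_e(\Lambda)\in(0,1)$ and fix a finite nonempty set $V=-V\subset\Lambda\setminus\{0\}$. For large $R$ let
\[
C_R=\{y\in\Lambda:|y|\le R\},\qquad I_R=\{y\in C_R:y+V\subset C_R\},
\]
so that $|I_R|/|C_R|\to1$ as $R\to\infty$. Nearest-neighbour decoding of $C_R$ succeeds with probability at least $q$ for every codeword. Theorem \ref{thm:comp} thus provides numbers $t_{y,y'}$ with $t_{y,y'}+t_{y',y}=|y-y'|$ and $H((t_{y,y'})_{y'\ne y})\ge q$.

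In particular $t_{y,y'}\ge\Phi^{-1}(q)$ for all pairs. Hence the antisymmetric quantities $\theta_{y,y+v}=t_{y,y+v}-|v|/2$, $v\in V$, are bounded by a constant that does not depend on $R$.

Let $H_V=H((|v|/2)_{v\in V})$, and let $\kappa(|v|)$ be the partial derivative of $\ln H$ in the coordinate $v$ at this point. Deleting arguments increases $H$, so concavity gives
\[
\ln q\le\ln H_V+\sum_{v\in V}\kappa(|v|)\theta_{y,y+v},\qquad y\in I_R .
\]
Sum over $y\in I_R$. The terms with $y+v\in I_R$ cancel in pairs, and at most $|V|\,|C_R\setminus I_R|$ bounded terms remain. Dividing by $|I_R|$ and letting $R\to\infty$, we obtain $q\le H_V$.

By Lemma \ref{lem:holder} this implies $\sum_{v\in V}1/N_{1-q}(|v|)\le1$. Letting $V$ increase to $\Lambda\setminus\{0\}$ proves both \eqref{eq:lat} and \eqref{eq:kraft}. The derivation of \eqref{eq:unionlow} used only \eqref{eq:kraft} and \eqref{eq:epslow}, so it applies to lattices. Together with the union bound it gives the last assertion.
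\QED

\end{document}
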